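# Vanishing Cycles of a Mirror K3 Surface and Autoequivalences of the Derived Category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a projective K3 surface and $\check X$ its mirror, with a generic Kähler form. We construct a monodromy equivariant bijection between the vanishing cycles of $\check X$, up to Floer isomorphism, and the spherical objects on $X$ that are stable somewhere in Bridgeland's component. Floer cohomology groups and the corresponding Ext groups have equal dimensions in every degree. Consequently the symplectic monodromy group of $\check X$, acting on Floer classes, is the group of Calabi–Yau autoequivalences of $D(X)$ preserving that component. This holds in every Picard number and uses no equivalence of categories. We also reduce the faithfulness of symplectic monodromy, for every Kähler form on a K3 surface, to the simple connectedness of Bridgeland's component.

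**Table of Contents**

- §0 Introduction – Motivation and background
- §1 Statements of main results
- §2 Systems of spheres and wall-crossing in rank two
- §3 Stable objects, special Lagrangian spheres, and their comparison
- §4 Floer cohomology and Proofs of Theorems 1.3 and 1.4
- §5 Deformation of the Kähler class and Proof of Theorem 1.5
- §6 The degree 12 surface and the quartic

## §0. Introduction – Motivation and background

The main results are Theorems 1.3, 1.4 and 1.5.

Kontsevich proposed that the monodromy of a mirror family should be a group of autoequivalences of the derived category. Hosono, Lian, Oguiso and Yau [HLOY] studied this for K3 surfaces on the level of cohomology. They found the image of $\operatorname{Auteq}D(X)$ up to index two, an ambiguity removed in [HMS2]. They compared it with the image of the diffeomorphisms of $\check X$ that fix a Kähler class. Cohomology does not see squares of spherical twists or of Dehn twists. The question left open is whether these satisfy the same relations on the two sides.

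The closest earlier work is that of Sheridan and Smith [SS]. They settled the question, and split the monodromy homomorphism, for the mirror quartic and the mirror double plane. There $X$ has Picard number one, and the proof uses homological mirror symmetry and the theorem of Bayer and Bridgeland [BB]. Homological mirror symmetry is also known for the quartic [Se2] and for all projective K3 surfaces [HK], but an equivalence of categories does not by itself identify the two group actions. For $A_n$ Milnor fibres the comparison goes back to [KhS], [ST], [Th]. Abelian invariants of the monodromy come from Seiberg–Witten theory [Sm].

We treat all mirror pairs. The idea is to decompose a vanishing cycle into special Lagrangian spheres, and a spherical object into stable ones, and to move the period point. Both decompositions change across walls. We prove that the change does not depend on the category in which it takes place.

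The analogy between the two decompositions, and the index estimate we use, are due to Thomas and Yau [TY]; see also [Jo], and [St] for recent results on K3 surfaces. Our argument on a wall adapts to rigid objects the socle and top operations of Kashiwara and Saito [KaS] and the reflection functors of Baumann and Kamnitzer [BK].

We do not prove that Bridgeland's component is simply connected. Fan, Lee and Li [FLL] give a criterion for this and announce its verification in a sequel. Our theorems do not depend on that announcement. Faithfulness of monodromy for every Kähler form does, and we state it conditionally. We also make no claim about symplectomorphisms outside the monodromy group.

## §1. Statements of main results

### (1-1) The period domain and autoequivalences

Let $X$ be a complex projective K3 surface. Let $N=H^0\oplus NS(X)\oplus H^4$ be its algebraic Mukai lattice, of signature $(2,\rho(X))$. A *root* is a vector $\delta\in N$ with $\delta^2=-2$, and $r_\delta$ denotes its reflection.

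Consider the vectors $Z\in N\otimes\mathbf C$ whose real and imaginary parts span a positive plane. Let $P$ be the component of this set containing $\exp(\sqrt{-1}\,h)$ for $h$ ample. We write $Z(v)=(Z,v)$ and set
$$P_0=P\setminus\bigcup_\delta\delta^\perp .$$
We often use the following consequence of the signature.

(1.1) *If $Z$ ranges over a compact subset of $P$ and $C>0$, only finitely many roots ever satisfy $|Z(\delta)|\le C$.*

Let $\Gamma=O^+(N)^*$ be the group of isometries preserving $P$ and acting trivially on the discriminant group. Let $\tilde P\to P_0$, $s\mapsto Z_s$, be the universal covering. Let $G$ be the group of all lifts to $\tilde P$ of elements of $\Gamma$. It is the orbifold fundamental group of $P_0/\Gamma$.

Let $\operatorname{Stab}^\dagger(X)$ be Bridgeland's component of the space of stability conditions. Let $\operatorname{Aut}^\dagger_{CY}D(X)$ be the group of autoequivalences that preserve it and act trivially on the transcendental lattice.

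**Theorem 1.1** ([Br, Theorem 1.1], [Ha]; see also [Ou, Theorem 2.9]). *The homomorphism $\operatorname{Aut}^\dagger_{CY}D(X)\to\Gamma$ is surjective. The central charge map $\operatorname{Stab}^\dagger(X)\to P_0$ is a Galois covering whose group is the kernel of this homomorphism.*

Fix a lift $\tilde P\to\operatorname{Stab}^\dagger(X)$, $s\mapsto\sigma_s$. The rule $\sigma_{gs}=\nu(g)\sigma_s$ defines an exact sequence
$$1\to\pi_1(\operatorname{Stab}^\dagger(X))\to G\xrightarrow{\ \nu\ }\operatorname{Aut}^\dagger_{CY}D(X)\to1. \tag{1.2}$$
Let $\mathcal S(X)$ be the set of isomorphism classes of spherical objects that are stable for some point of $\operatorname{Stab}^\dagger(X)$. It contains all line bundles.

### (1-2) The mirror family and its vanishing cycles

Assume that $N$ embeds primitively in the K3 lattice $\Lambda$, as it does for the mirror pairs of [Do] and [HLOY]. Choose $\kappa\in\Lambda\otimes\mathbf R$ with $\kappa^2>0$ and $\kappa^\perp\cap\Lambda=N$. This is a generic symplectic structure in the sense of [HLOY].

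Every $Z\in P_0$ is uniquely of the form $A\Omega$. Here $\Omega$ has orthonormal real and imaginary parts, and $A$ is a positive symmetric $2\times2$ matrix acting on $\mathbf C=\mathbf R^2$. By the Torelli theorem, $P_0$ therefore carries a $\Gamma$-equivariant family of marked K3 surfaces. Each fibre has a holomorphic form of class $\Omega$ and a Ricci-flat Kähler form of class $\kappa$ (see [SS, §3]).

Let $(\check X,\omega)$ be one fibre. Over $\tilde P$, parallel transport identifies every fibre with it, up to isotopy. The holomorphic forms give gradings in the sense of [Se1]. We obtain the monodromy homomorphism
$$\mu:G\to\pi_0\operatorname{Symp}^{gr}(\check X,\omega).$$

Suppose $p\in P$ lies on exactly one root hyperplane $\delta^\perp$. For small $\epsilon>0$, the path
$$p-\tfrac{\epsilon}{2}e^{-\pi\sqrt{-1}\,t}\delta\qquad(0\le t\le1)$$
joins a point of $P_0$ to its reflection. A lift of it joins some $s$ to $gs$, where $g\in G$ covers $r_\delta$. We call $g$ a *half-turn*. The family acquires a node at $p$. By the Picard–Lefschetz theorem, $\mu(g)=\tau_V^{\pm1}$, where $\tau_V$ is the graded Dehn twist in a Lagrangian sphere $V$. These spheres, with all their gradings, are the *vanishing cycles*.

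Let $\mathcal F$ be the triangulated envelope of the Fukaya category of $(\check X,\omega)$ over the Novikov field. We use the following standard properties ([Se2], [SS]).

- **(F1)** The graded Hom spaces of $\mathcal F$ are finite dimensional, and $\operatorname{Hom}^k(E,F)\cong\operatorname{Hom}^{2-k}(F,E)^\vee$ functorially.
- **(F2)** A graded Lagrangian sphere defines a spherical object. Its isomorphism class depends only on the Hamiltonian isotopy class. Graded symplectomorphisms act on these classes, and $\chi(L,L')=-[L]\cdot[L']$.
- **(F3)** For graded Lagrangian spheres $V$ and $L$ we have $\tau_V(L)\cong T_V(L)$, where $T_V$ is the spherical twist.

**Definition 1.2.** Let $\mathcal V(\check X)$ be the set of isomorphism classes in $\mathcal F$ of vanishing cycles.

### (1-3) Mirror symmetry for vanishing cycles and monodromy

**Theorem 1.3 (Main Theorem 1).** *There is a bijection $\mathcal V(\check X)\to\mathcal S(X)$, $V\mapsto E_V$, commuting with shifts, with the following properties.*

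1. *The Mukai vector of $E_V$ is $[V]$.*
2. *$E_{\mu(g)V}\cong\nu(g)E_V$ for every $g\in G$.*
3. *$\dim HF^k(V,V')=\dim\operatorname{Ext}^k(E_V,E_{V'})$ for all $V$, $V'$ and $k$.*

**Theorem 1.4 (Main Theorem 2).** *The rule $\mu(g)\mapsto\nu(g)$ is a well defined surjection*
$$\mu(G)\to\operatorname{Aut}^\dagger_{CY}D(X).$$
*Its kernel consists exactly of the monodromies that fix every element of $\mathcal V(\check X)$. In particular $\ker\mu\subset\pi_1(\operatorname{Stab}^\dagger(X))$. The group $G$ acts faithfully on $\mathcal V(\check X)$ if and only if $\operatorname{Stab}^\dagger(X)$ is simply connected.*

### (1-4) Arbitrary Kähler classes

Let $(Y,\omega)$ be any K3 surface with a Kähler form, of class $\kappa$. It need not have a mirror. Take the component of the period domain of $\kappa^\perp$ containing the period of $Y$, and remove the hyperplanes of the roots orthogonal to $\kappa$. Call the result $\Omega_0(\kappa)$. Let $\Gamma(\kappa)$ be the group of isometries of $\Lambda$ preserving $\kappa$ and this component. There is a monodromy homomorphism [SS, §3]
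$$\mu_\kappa:\pi_1^{orb}(\Omega_0(\kappa)/\Gamma(\kappa))\to\pi_0\operatorname{Symp}(Y,\omega).$$
For $d\ge1$, let $X_d$ be a K3 surface with Néron–Severi lattice $U\oplus E_8(-1)^{\oplus2}\oplus\langle-2d\rangle$.

**Theorem 1.5 (Main Theorem 3).** *Every element of $\ker\mu_\kappa$ is represented by a loop in $\Omega_0(\kappa)$ which factors through a continuous map $\operatorname{Stab}^\dagger(X_d)\to\Omega_0(\kappa)$ for some $d$. Hence, if all the spaces $\operatorname{Stab}^\dagger(X_d)$ are simply connected, $\mu_\kappa$ is injective for every Kähler K3 surface.*

## §2. Systems of spheres and wall-crossing in rank two

In this section $\mathcal D$ is an enhanced triangulated category over a field, satisfying (F1). An object $E$ is *rigid* if $\operatorname{Hom}^1(E,E)=0$. For $S$ spherical, the twist $T_S$ is an autoequivalence with $T_SS\cong S[-1]$. It fits in triangles [ST]
$$\operatorname{Hom}^*(S,E)\otimes S\to E\to T_SE .$$

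### (2-1) Two lemmas

The first is a form of Mukai's lemma.

**Lemma 2.1.** *Let $A\to E\to B$ be a triangle with $E$ rigid and $\operatorname{Hom}(A,B)=0$. Then $A$ and $B$ are rigid.*

*Proof.* By duality $\operatorname{Hom}^2(B,A)=0$. Hence any $\alpha:A\to A[1]$ extends to a map $E\to A[1]$. The composite of this extension with $A[1]\to E[1]$ vanishes, since $E$ is rigid. So $\alpha$ factors through a map $A\to B$, and is zero. The argument for $B$ is dual. ∎

**Lemma 2.2.** *Let $A$ and $S$ be spherical, and suppose $T_A^nS\cong S[m]$ with $m\ne0$. Then $n=-m$, and $S$ is a shift of $A$.*

*Proof.* Since $T_A$ does not fix $S$, we have $\operatorname{Hom}^*(A,S)\ne0$. Applying $T_A^n$ identifies this finite dimensional graded space with its shift by $m+n$. Thus $n=-m$.

The natural map $S\to T_A^{|n|}S\cong S[-|n|]$ is zero. So $S$ is a summand of an iterated extension of shifts of $A$. Such objects form a category with a bounded t-structure whose heart consists of the sums of copies of $A$. If $S$ had two nonzero cohomology objects, a map from the highest to the lowest would give it a nonzero endomorphism of negative degree. Hence $S$ is a shift of $A$. ∎

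### (2-2) Systems of spheres

A root $\delta$ has *phase* $\phi\in\mathbf R$ at $s\in\tilde P$ if $Z_s(\delta)\in\mathbf R_{>0}e^{\pi\sqrt{-1}\phi}$. It is *simple* at $s$ if it is not a sum of two or more roots of the same phase. By (1.1), this is an open condition on $s$.

Suppose we are given a spherical object $S_s(\delta,\phi)\in\mathcal D$ whenever $\delta$ is simple of phase $\phi$ at $s$. We impose three axioms. The first two are these.

- **(S1)** The isomorphism class of $S_s(\delta,\phi)$ is locally constant as $(s,\phi)$ varies. Moreover $S_s(-\delta,\phi+1)\cong S_s(\delta,\phi)[1]$, and $\chi(S_s(\delta,\phi),S_s(\delta',\phi'))=-(\delta,\delta')$.
- **(S2)** $\operatorname{Hom}(S_s(\delta,\phi),S_s(\delta',\phi'))=0$ if $\phi>\phi'$.

By duality,
$$\operatorname{Hom}^k(S_s(\delta,\phi),S_s(\delta',\phi'))\ne0\ \Longrightarrow\ 0\le k+\phi'-\phi\le2. \tag{2.1}$$
If $\phi=\phi'$ and $\delta\ne\delta'$, we can perturb $s$ to order the phases either way. So only $k=1$ occurs, and $(\delta,\delta')\ge0$.

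Call $(s,\phi)$ a *wall* if the set $R$ of roots of phase $\phi$ at $s$ spans a plane. Every element of $R$ is a sum of simple elements of $R$. There are exactly two simple elements $\delta_1,\delta_2$. Indeed, among three, one would be a positive combination of the others, and would then have nonnegative square.

Throughout, $\{i,j\}=\{1,2\}$ and $r_i=r_{\delta_i}$. The *height* of $a\delta_1+b\delta_2$ is $a+b$. The reflection $r_i$ permutes $R\setminus\{\delta_i\}$. A nonsimple root of $R$ pairs negatively with some $\delta_i$, and then $r_i$ lowers its height.

Put $S_i=S_s(\delta_i,\phi)$ and $T_i=T_{S_i}$. The extension closure $\mathcal A$ of $S_1,S_2$ is the heart of a bounded t-structure on the triangulated category they generate. It has finite length, and $S_1,S_2$ are its simple objects. For $F\in\mathcal A$ put
$$a_i(F)=\dim\operatorname{Hom}(S_i,F),\qquad b_i(F)=\dim\operatorname{Hom}(F,S_i),$$
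$$F^i=F/S_i^{\oplus a_i(F)},\qquad F_i=\ker\big(F\to S_i^{\oplus b_i(F)}\big).$$
Since $S_i$ is rigid, $a_i(F^i)=b_i(F_i)=0$. By Lemma 2.1, $F^i$ and $F_i$ are rigid if $F$ is.

If $b_i(F)=0$, then $\operatorname{Hom}^2(S_i,F)=0$, and the twist triangle gives an exact sequence
$$0\to F^i\to T_iF\to\operatorname{Hom}^1(S_i,F)\otimes S_i\to0 .$$
Together with the dual statement for $T_i^{-1}$, this gives
$$T_i:\{F\in\mathcal A\mid b_i(F)=0\}\xrightarrow{\ \sim\ }\{F\in\mathcal A\mid a_i(F)=0\},\qquad (T_iF)_i\cong F^i. \tag{2.2}$$

Near $s$, let *side $i$* be the region where $\delta_i$ has larger phase than $\delta_j$. A given $\delta\in R$ is simple on both sides, close enough to $s$. Indeed, by (1.1), the summands of a decomposition at points tending to $s$ would lie in $R$. But on either side, distinct elements of $R$ have distinct phases.

By (S1) we thus obtain an object $S^i(\delta)$, of phase near $\phi$, on side $i$. Note that $S^1(\delta_i)\cong S^2(\delta_i)\cong S_i$. The last axiom is the following.

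- **(S3)** On every wall, $S^i(r_i\delta)\cong T_iS^j(\delta)$ for all $\delta\in R\setminus\{\delta_i\}$.

**Definition 2.3.** A collection satisfying (S1)–(S3) is a *system of spheres*.

In a system of spheres, every $S^i(\delta)$ belongs to $\mathcal A$. This follows by induction on height from (S3) and (2.2), since (S2) supplies the required vanishing of $a_i$ or $b_i$.

### (2-3) Rigid objects on a wall

Take two systems of spheres, possibly in categories over different fields. Let $\mathcal A$ and $\mathcal A'$ be their hearts on the same wall. For rigid $F\in\mathcal A$ and $F'\in\mathcal A'$ we define $F\approx F'$ by induction on length. It means that

- $F$ and $F'$ have the same class in $\mathbf Z\delta_1+\mathbf Z\delta_2$, and the same numbers $a_l,b_l$ for $l=1,2$;
- $F^l\approx F'^l$ whenever $a_l>0$, and $F_l\approx F'_l$ whenever $b_l>0$.

**Lemma 2.4.** *Let $F$ and $F'$ be rigid and of the same class. If $F^l\approx F'^l$ for some $l$, or $F_l\approx F'_l$ for some $l$, then $F\approx F'$.*

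*Proof.* For all $l,m\in\{1,2\}$, equal or not,
$$(F^l)_m\cong(F_m)^l. \tag{2.3}$$
Indeed, both are the image of $F_m$ in $F^l$. We also have
$$b_m(F)=b_m(F^l)\quad(m\ne l),\qquad b_l(F)=\max\{\,b_l(F^l),\ \chi(S_l,F)-a_l(F)\,\}. \tag{2.4}$$
The first formula is clear. In the second, $b_l(F)\ge b_l(F^l)$, and
$$b_l(F)=\chi(S_l,F)-a_l(F)+\dim\operatorname{Hom}^1(S_l,F).$$
If $b_l(F)>b_l(F^l)$, some composite $S_l\to F\to S_l$ is nonzero. Then $S_l$ is a summand of the rigid object $F$, so $\operatorname{Hom}^1(S_l,F)=0$. This proves (2.4). There are dual formulas for $a_m(F)$ in terms of $F_l$.

We prove both assertions together by induction on length. Assume $F\neq0$ and $F^l\approx F'^l$. Comparing classes gives $a_l(F)=a_l(F')$. So (2.4) gives $b_m(F)=b_m(F')$ for both $m$. Whenever this number is positive, (2.3) and the induction hypothesis give $F_m\approx F'_m$. It is positive for at least one $m$. Starting from that $m$, the dual argument gives the remaining conditions, on the numbers $a_1,a_2$ and the quotients $F^1,F^2$. The second assertion is symmetric. ∎

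By (2.2) and Lemma 2.4, if $b_i(F)=b_i(F')=0$, then
$$F\approx F'\iff T_iF\approx T_iF'. \tag{2.5}$$

A *$j$-filtration* of $F$ expresses it as an iterated extension of objects $S^j(\delta)^{\oplus n_\delta}$, $\delta\in R$. The factors are taken in decreasing order of phase on side $j$, subobjects first.

**Proposition 2.5.** *Let $F\in\mathcal A$ and $F'\in\mathcal A'$ be rigid. Suppose $F$ has a $j$-filtration with multiplicities $(n_\delta)$. Then $F\approx F'$ if and only if $F'$ has a $j$-filtration with the same multiplicities.*

*Proof.* We use induction, for both values of $j$, first on the number of roots that occur and then on their least height. The case $F=0$ is clear. On side $j$, the root $\delta_j$ has the largest phase in $R$, and $\delta_i$ the smallest. By (S2), any object with such a filtration therefore has $a_j=n_{\delta_j}$ and $b_i=n_{\delta_i}$. So either of the two conditions implies that these numbers agree for $F$ and $F'$.

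If $n_{\delta_j}>0$, pass to $F^j$ and $F'^j$, which removes the first factor. Lemma 2.4 and the induction hypothesis give the result. If $n_{\delta_i}>0$, pass in the same way to $F_i$ and $F'_i$.

Otherwise both $T_i$ and $T_j^{-1}$ keep $F$ and $F'$ in their hearts. By (S3), they convert $j$-filtrations with the given roots into $i$-filtrations with the reflected roots, and their inverses convert them back. One of the two reflections lowers the least height. Apply that twist, and use (2.5) and the induction hypothesis. ∎

## §3. Stable objects, special Lagrangian spheres, and their comparison

### (3-1) The system on $X$

We use two known facts. For a root $\delta$ and $\sigma\in\operatorname{Stab}^\dagger(X)$ off a locally finite set of walls, there is a $\sigma$-stable spherical object of class $\delta$ [BM, Theorem 2.15]. For any $\sigma$, all stable factors of a spherical object are spherical [HMS1, Proposition 2.9].

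**Proposition 3.1.** *The $\sigma_s$-stable spherical objects form a system of spheres in $D(X)$.*

*Proof.* Approaching $\sigma_s$ from a chamber, we see that every root is the class of a $\sigma_s$-semistable spherical object. Hence every root is a sum of classes of stable spherical objects of the same phase. In particular, a simple root is the class of such an object.

Nonisomorphic stable objects of equal phase have nonnegative Mukai pairing. Since $\delta^2<0$, it follows that the class of a stable spherical object is simple, and that the class and phase determine the object. Now (S1) and (S2) are clear.

Consider a wall. The objects $S^j(\delta)$ are $\sigma_s$-semistable and spherical, so they lie in $\mathcal A$. Define the $j$-slope on $\mathcal A$ as the coefficient of $\delta_j$ divided by the height. Then $S^j(\delta)$ is stable for the $j$-slope.

Let $\delta\ne\delta_i$. By (2.2), the object $F=T_iS^j(\delta)$ lies in $\mathcal A$ and has $a_i(F)=0$. Suppose it has a maximal destabilizing subobject $B$ for the $i$-slope. Then $a_i(B)=a_i(F/B)=0$, so $T_i^{-1}B$ is a subobject of $S^j(\delta)$. Since $r_i$ reverses the orientation of the plane, this subobject has larger $j$-slope, a contradiction.

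So $F$ is semistable for the $i$-slope, and it is stable because its class is primitive. As $\chi(F,S^i(r_i\delta))=2$, there is a nonzero map between these two stable objects, in one direction or the other. It is an isomorphism. This proves (S3). ∎

### (3-2) The system on $\check X$

Write $Z_s=A\Omega$ as in (1-2). The matrix $A$ induces an increasing bijection between phases for $\Omega$ and phases for $Z_s$, commuting with $\phi\mapsto\phi+1$. We use it to identify the two. We follow the grading convention of [Jo], in which the shift raises phases by one.

Fix a phase $\phi$ for $\Omega$. Hyperkähler rotation gives a complex structure whose Kähler form is a multiple of $\operatorname{Re}(e^{-\pi\sqrt{-1}\phi}\Omega)$. Its smooth curves are the special Lagrangian surfaces of phase $\phi$. Its Picard lattice is
$$\{v\in N\mid \Omega(v)\in\mathbf Re^{\pi\sqrt{-1}\phi}\}.$$
By Riemann–Roch, the effective roots are those of phase $\phi$. As on any K3 surface, the simple ones are exactly the classes of smooth rational curves, and each contains one curve.

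So a simple root $\delta$ of phase $\phi$ determines a unique graded special Lagrangian sphere. Transport it to $(\check X,\omega)$ and call it $L_s(\delta,\phi)$. Uniqueness gives
$$\mu(g)L_s(\delta,\phi)\cong L_{gs}(g\delta,\phi)\qquad(g\in G). \tag{3.1}$$

**Proposition 3.2.** *The objects $L_s(\delta,\phi)$ form a system of spheres in $\mathcal F$. Their isomorphism classes make up $\mathcal V(\check X)$.*

*Proof.* *Axioms (S1) and (S2).* A special Lagrangian sphere persists under small deformations of the Calabi–Yau structure for which its symplectic area stays zero; this is McLean's implicit function argument [Mc] with $b_1=0$. Lagrangian isotopies of spheres are Hamiltonian. Together with (F2), this gives (S1).

At a transverse intersection point of graded Lagrangian surfaces with phases $\phi,\phi'$ there, the degree is $\phi-\phi'+\alpha_1+\alpha_2$ with $0<\alpha_1,\alpha_2<1$. If $\phi>\phi'$, all degrees are therefore positive, also after a small Hamiltonian perturbation achieving transversality. This is (S2).

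*Half-turns.* Let $g$ be a half-turn about $\delta^\perp$ starting at $s$, and put $L=L_s(\delta,0)$. Along the half-turn, $\pm\delta$ have smaller $|Z|$ than all other roots. So $\delta$ stays simple, while its phase falls from $0$ to $-1$. By (3.1),
$$\mu(g)L\cong L_{gs}(-\delta,0)\cong L[1].$$
By (F3) and Lemma 2.2, the vanishing cycle is a shift of $L$, and
$$\mu(g)\ \text{acts on Lagrangian spheres as}\ T_L^{-1}. \tag{3.2}$$

Conversely, take any $L_s(\delta,\phi)$. After perturbing and rotating $Z=Z_s$, we may assume that $\phi=0$ and that $\pm\delta$ are the only roots with real charge. Consider
$$Z_t=Z+t\,Z(\delta)\,\delta\qquad(0\le t\le1). \tag{3.3}$$
This segment lies in $P$, because the component of $Z_t$ orthogonal to $\delta$ is constant and the component along $\delta$ is multiplied by $1-2t$. The imaginary part of $Z_t$ is constant. Thus $\delta$ stays simple for $t<1/2$, and $Z_{1/2}$ lies only on $\delta^\perp$. Hence $L_s(\delta,0)$ is isomorphic to a vanishing cycle.

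*Axiom (S3).* Let $(s,\phi)$ be a wall. By rotation we may assume $\phi=0$. Use the segment (3.3) for the root $\delta_i$. For $\gamma\in R\setminus\{\delta_i\}$,
$$Z_t(\gamma)=(1-t)Z(\gamma)+tZ(r_i\gamma)>0.$$
Roots outside $\pm R$ have nonreal charge throughout. So the segment meets only the hyperplane $\delta_i^\perp$.

Choose $\eta\in N\otimes\mathbf R$ with $(\eta,\delta_i)=1$ and $(\eta,\delta_j)=0$. For small $\epsilon>0$, the path $Z_t-\sqrt{-1}\,\epsilon\eta$ lies in $P_0$. Its lift starts near $s$, on side $j$. It ends at $gs'$, where $g$ is a half-turn about $\delta_i^\perp$ and $s'$ is near $s$, on side $i$.

Along this path the charges of $\delta_1$ and $\delta_2$ are linearly independent over $\mathbf R$. Fix $\delta\in R\setminus\{\delta_i\}$. By (1.1), for $\epsilon$ small, any root in a decomposition of $\delta$ along the path lies in $\pm R$. Hence $\delta$ stays simple. By (S1), (3.1) and (3.2),
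$$S^j(\delta)\cong\mu(g)S^i(r_i\delta)\cong T_i^{-1}S^i(r_i\delta),$$
where the objects $S^i,S^j$ are those of the present system. This is (S3). ∎

### (3-3) Comparison

Call $s$ *generic* if no two linearly independent roots have charges on the same real line. Fix a system of spheres and a generic $s$. Suppose an object is an iterated extension, subobjects first, of
$$S_s(\gamma_1,\phi_1)^{\oplus n_1},\ \dots,\ S_s(\gamma_q,\phi_q)^{\oplus n_q},\qquad \phi_1>\dots>\phi_q,\quad n_l>0 .$$
We call the list $(\gamma_l,\phi_l,n_l)$ its *type* at $s$.

By (S2) and the usual argument for Harder–Narasimhan filtrations, such a filtration is unique, and morphisms induce maps on the factors of equal phase. Every spherical object of $D(X)$ has a type at every generic point. We do not assume this in $\mathcal F$.

**Proposition 3.3.** *Let $E\in D(X)$ and $V\in\mathcal F$ be spherical. If they have the same type at one generic point, they have the same type at every generic point.*

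*Proof.* Join two generic points by a path $s_t$ that is piecewise linear in $N\otimes\mathbf C$, with generic vertices. The condition that three independent roots have charges on one real line has codimension two. There are countably many such conditions, so we may choose the path to avoid them all. Any two independent roots have collinear charges at only finitely many times, and generic times are dense.

It suffices to find, around each $t_0$, an interval $I$ with this property: equality of types at one generic time in $I$ implies equality at all generic times in $I$.

Let $F_\phi$ be the Harder–Narasimhan factors of $E$ at $t_0$. They are rigid by Lemma 2.1, and their stable factors are spherical. So $F_\phi$ lies in the extension closure $\mathcal A_\phi$ of the one or two stable spherical objects of phase $\phi$. Let $\mathcal A'_\phi\subset\mathcal F$ be the corresponding extension closure.

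As $t\to t_0$, the mass of $E$ stays bounded, and the phases of the factors of $F_\phi$ tend to $\phi$. By (1.1), only finitely many roots occur in these factors. We can therefore choose $I$ so that, at generic $t\in I$:

- the filtration of $E$ refines its filtration by the $F_\phi$;
- the roots occurring in $F_\phi$ have phase $\phi$ at $t_0$;
- in both systems, the spheres of these roots are the simple object of $\mathcal A_\phi$ or $\mathcal A'_\phi$ if there is only one, and otherwise the objects $S^j(\delta)$ for the side $j$ containing $s_t$.

Suppose $V$ has the type of $E$ at a generic $t\in I$. Grouping its factors gives a filtration of $V$ with factors $F'_\phi\in\mathcal A'_\phi$. These are rigid, by Lemma 2.1 and (S2) at $t_0$.

If $\mathcal A_\phi$ has one simple object, then $F_\phi$ and $F'_\phi$ are sums of the same number of copies of the respective simple objects. If it has two, Proposition 2.5 gives $F_\phi\approx F'_\phi$. At any other generic $t'\in I$, the filtration of $F_\phi$ is a $j'$-filtration for some $j'$. By Proposition 2.5 again, $F'_\phi$ has one with the same multiplicities. Concatenating these filtrations shows that $V$ has the type of $E$ at $t'$. ∎

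## §4. Floer cohomology and Proofs of Theorems 1.3 and 1.4

From now on $S_s(\delta,\phi)$ denotes the stable object on $X$. To compare Hom spaces, we first show that types determine them.

**Lemma 4.1.** *In either system, let $S$ be the sphere of phase $0$ at a generic point. Let $E$ be spherical and not a shift of $S$. Assume that $T_S^{2n}E$ has a type at this point for every $n\ge0$. Let $m_l^{(n)}$ be the multiplicity of $S[-l]$ in that type. Then for each $k$ and all large $n$,*
$$\dim\operatorname{Hom}^k(S,E)=m^{(n)}_{k+2n-2}-m^{(n)}_{k+2n-1}.$$

*Proof.* Put $F=T_S^{2n}E$ and $m_l=m_l^{(n)}$. Choose $c$ below all phases of $E$. The cone $C$ of $E\to F$ is an iterated extension of shifts of $S$, so it has a type. Let $C_{<c}$ be its quotient formed by the factors of phase less than $c$. The fibre of $F\to C_{<c}$ is built from spheres of phase at least $c$. By (S2), $C_{<c}$ is also the corresponding quotient of $F$. So all factors of $F$ of phase less than $c$ are shifts of $S$.

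Compute $\operatorname{Hom}^*(S,F)$ by the spectral sequence of the filtration. By (2.1), only these shifts of $S$ contribute in degrees $l>2-c$. In such a degree there are two terms. One has dimension $m_l$ and comes from $\operatorname{Hom}^0(S,S)$. The other has dimension $m_{l-2}$ and comes from $\operatorname{Hom}^2(S,S)$. The only possible differential goes from the first term in degree $l$ to the second in degree $l+1$.

We claim that it is injective. An element of its kernel gives a map $x:S[-l]\to F$ that is nonzero on the factor of phase $-l$. The last factor of $F$ is a sum of copies of $S[-l']$ with $l'\ge l$. Project $F$ onto one copy and compose with $x[l-l']$. The resulting map $F\to F[l-l']$ is nonzero on the factor of phase $-l'$. Since $F$ is spherical, $l=l'$ and the map is an automorphism. Then $F\cong S[-l]$, contrary to our assumption.

Thus $\dim\operatorname{Hom}^l(S,F)=m_{l-2}-m_{l-1}$ for $l>3-c$. Finally,
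$$\operatorname{Hom}^{k+2n}(S,F)\cong\operatorname{Hom}^k(S,E).\qquad∎$$

*Proof of Theorem 1.3.* Send $L_s(\delta,\phi)$ to $S_s(\delta,\phi)$. By (S1), we may always take $s$ generic. These two objects have the same type at $s$, hence at every generic $s'$ by Proposition 3.3. Therefore
$$L_s(\delta,\phi)\cong L_{s'}(\delta',\phi')\iff S_s(\delta,\phi)\cong S_{s'}(\delta',\phi'),$$
since each side says that the common type at $s'$ is $(\delta',\phi',1)$. With Propositions 3.1 and 3.2, this gives the bijection and assertion 1. Assertion 2 follows from (3.1) and the definition of $\nu$.

For assertion 3, write $V=L_s(\delta,0)$ with $s$ generic, and put $S=E_V$. The segment (3.3) gives a half-turn $g$ for which $\mu(g)$ acts as $T_V^{-1}$.

We claim that $\nu(g^2)=T_S^{-2}$. By [Br, §§12–13], a small loop around the hyperplane of a root of positive rank, based in the geometric chamber, lifts to $T_A^{\pm2}$ for a spherical bundle $A$. Every $\Gamma$-orbit of roots contains a root of positive rank, and all small loops about general points of one hyperplane are conjugate up to inversion. So $\nu(g^2)=T_A^{\pm2}$ for some spherical object $A$. By assertion 2, $\nu(g^2)S\cong S[2]$. Lemma 2.2 proves the claim.

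Hence $T_V^{2n}V'$ corresponds to $T_S^{2n}E_{V'}$ for every $n$, and the two have the same type at $s$. Assertion 3 follows from Lemma 4.1, unless $V'$ is a shift of $V$. In that case it is immediate. ∎

*Proof of Theorem 1.4.* By Theorem 1.3, $\mu(g)$ fixes every element of $\mathcal V(\check X)$ if and only if $\Phi=\nu(g)$ fixes every element of $\mathcal S(X)$. By (1.2), it remains to show that this forces $\Phi=\mathrm{id}$.

Every root is the class of an element of $\mathcal S(X)$, and the classes of line bundles span $N\otimes\mathbf Q$. So $\Phi$ acts trivially on $N$. For generic $s$, the stability conditions $\sigma_s$ and $\Phi\sigma_s$ then have the same central charge. They also have the same semistable spherical objects, with the same phases, since at a generic point these objects are stable and so are fixed by $\Phi$.

Huybrechts [Hu] proved that two points of $\operatorname{Stab}^\dagger(X)$ with these properties coincide. Thus $\Phi$ is a deck transformation with a fixed point, and $\Phi=\mathrm{id}$ by Theorem 1.1. ∎

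## §5. Deformation of the Kähler class and Proof of Theorem 1.5

*Proof of Theorem 1.5.* An element of $\ker\mu_\kappa$ acts trivially on cohomology. So it is represented by a smooth loop $\gamma$ in $\Omega_0(\kappa)$.

Put $M=\kappa^\perp\cap\Lambda$; this lattice may be zero or degenerate. The subspace $W=M^\perp\otimes\mathbf R$ is rational and contains $\kappa$. Choose $\kappa'\in W$ close to $\kappa$, spanning a rational line, with $\kappa'^2=\kappa^2$. Let $u$ be the reflection in $\kappa'$ followed by the reflection in $\kappa+\kappa'$. This real isometry is close to the identity, fixes $M$ pointwise, and sends $\kappa'$ to $\kappa$. Every root orthogonal to $\kappa$ lies in $M$, so $u$ defines a map
$$u:\Omega_0(\kappa')\to\Omega_0(\kappa).$$

The set of pairs consisting of a period and a Kähler class is open. As $\gamma$ is compact, $\gamma'=u^{-1}\gamma$ lies in $\Omega_0(\kappa')$ once $\kappa'$ is close enough to $\kappa$.

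We claim that $\gamma'$ also has trivial symplectic monodromy. By assumption, the family over $\gamma$ can be trivialized so that its fibrewise symplectic form is a constant form $\omega$. In this smooth trivialization, the nearby family over $\gamma'$ is a loop of cohomologous forms, all $C^0$-close to $\omega$. Linear interpolation contracts this loop through cohomologous symplectic forms. The claim follows from Moser's theorem.

Let $2d$ be the square of a primitive vector on the line of $\kappa'$. Then
$$\kappa'^\perp\cap\Lambda\cong U^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus\langle-2d\rangle,$$
which is the lattice $N$ of $X_d$. Changing the sign on one summand $U$ if necessary, we may assume that the chosen components correspond. We are then in the situation of (1-2), and $P_0\to\Omega_0(\kappa')$ is a principal $GL_2^+(\mathbf R)$-bundle.

The generating loop of a fibre has graded monodromy $[\pm2]$. Any lift of $\gamma'$ to a loop in $P_0$ has graded monodromy an even shift. So we can choose a lift with trivial graded monodromy. By Theorem 1.4, this lifts further to a loop in $\operatorname{Stab}^\dagger(X_d)$. Its image under
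$$\operatorname{Stab}^\dagger(X_d)\to P_0\to\Omega_0(\kappa')\xrightarrow{\ u\ }\Omega_0(\kappa)$$
is $\gamma$. ∎

## §6. The degree 12 surface and the quartic

*1) Picard number one.* By [BB], $\operatorname{Stab}^\dagger(X)$ is contractible and is preserved by all autoequivalences. So Theorem 1.4 embeds the whole group of Calabi–Yau autoequivalences in $\pi_0\operatorname{Symp}^{gr}(\check X)$, in every degree.

In degree 12, the example of [HLOY, §5], the group $\Gamma$ is $\Gamma_0(6)_{+6}$. Its modular curve has genus zero, two cusps and two points of order two. The latter are the images of the root hyperplanes. So, modulo even shifts, both the monodromy group of $\check X$ and the group of Calabi–Yau autoequivalences of $X$ are free of rank three.

*2) The quartic.* Let $\check X\subset\mathbf P^3$ be a smooth quartic with the Fubini–Study class. Its mirror is $X_2$, of Picard number 19. Theorem 1.3 attaches to each line bundle $\mathcal L$ on $X_2$ a vanishing cycle $V_{\mathcal L}$ in the quartic, with
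$$\dim HF^k(V_{\mathcal L},V_{\mathcal L'})=h^k(X_2,\mathcal L^{-1}\otimes\mathcal L').$$
For instance, let $f$ be a fibre of an elliptic fibration on $X_2$, and let $m\ge1$. The spheres $V_{\mathcal O}$ and $V_{\mathcal O(mf)}$ have intersection number $-2$. Their Floer cohomology has dimension $m+1$ in degree $0$ and $m-1$ in degree $1$. So any transverse Lagrangian representatives of their isotopy classes meet in at least $2m$ points.
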